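\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\begin{frontmatter}

\title{Two-scale relations for the partition function modulo $2$\\
and the number of its odd and even values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend a congruence for the partition function $p(n)$, coming from self-conjugate partitions, to two infinite families. They show that if one parity of $p(n)$ is scarce at some scale, then it is abundant at a larger scale. As a consequence, for every $\sigma<(1+\sqrt5)/4=0.809\ldots$, each parity is taken by $p(n)$ for more than $X^{\sigma}$ integers $n\le X$, for some $X$ in every interval $[Z,Z^5]$ with $Z$ large. The best exponent in the literature is $3/4$.
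\end{abstract}

\begin{keyword}
partition function, parity, self-conjugate partition, theta series, Faber polynomial
\end{keyword}

\end{frontmatter}

\section{Introduction}

A {\it partition} of $n$ is a weakly decreasing sequence of positive integers with sum $n$, and $p(n)$ denotes the number of partitions of $n$. For example, $p(4)=5$, the partitions being $(4)$, $(3,1)$, $(2,2)$, $(2,1,1)$, and $(1,1,1,1)$. Euler's generating function is
$$P(q)=\sum_{n=0}^{\infty}p(n)q^n=\prod_{n=1}^{\infty}\frac{1}{1-q^n}.$$
For $i\in\{0,1\}$, we put
$$N_i(X)=|\{0\le n\le X~:~p(n)\equiv i \pmod 2\}|.$$

Parkin and Shanks \cite{PS} conjectured that $N_0(X)\sim N_1(X)\sim X/2$. Kolberg \cite{Kolberg} had shown that both functions are unbounded, and Mirsky \cite{Mirsky} gave a quantitative version. Starting with Nicolas, Ruzsa, and S\'ark\"ozy \cite{NRS}, a long series of papers obtained lower bounds of the form $X^{1/2+o(1)}$. Among them are $N_0(X)\gg\sqrt X\log\log X$ by Bella\"{\i}che and Nicolas \cite{BN}, $N_1(X)\gg \sqrt X/\log\log X$ by Bella\"{\i}che, Green, and Soundararajan \cite{BGS}, and $N_1(X)\gg\sqrt X$ by Zheng in the appendix to \cite{OS}. Recently, Wang \cite{Wang} went beyond the exponent $1/2$ by proving
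\begin{equation}\label{eqn:wang}
\min\{N_0(X),N_1(X)\}\gg\frac{X^{3/4}}{\log X\log\log X}.
\end{equation}

A partition is {\it self-conjugate} if its Young diagram is symmetric about the main diagonal, and we write $sc(n)$ for the number of such partitions of $n$. Cho, Huh, and Sohn \cite{CHS} sorted the diagonal hook lengths modulo $4$, and in this way split a self-conjugate partition into a triangular number and a smaller ordinary partition. Their bijection gives \cite[Corollary 1.2]{CHS}
\begin{equation}\label{eqn:chs}
\sum_{n=0}^{\infty}sc(n)q^n=P(q^4)\sum_{k=0}^{\infty}q^{\frac{k(k+1)}{2}}.
\end{equation}
Conjugation matches the remaining partitions in pairs, so $p(n)\equiv sc(n)\pmod 2$. Thus, modulo $2$, the series $P(q)$ is a sparse theta series times a dilated copy of itself. The resulting recurrence goes back to MacMahon \cite{MacMahon}.\\

In this paper we replace the dilation $4$ by an arbitrarily large power of $2$, and use the resulting identities to compare the parity of $p(n)$ at two distant scales. Throughout,
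$$\kappa=\frac{1+\sqrt5}{4}=0.8090\ldots$$
is the positive root of $4\kappa^2-2\kappa-1=0$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\sigma<\kappa$ and $i\in\{0,1\}$. For every sufficiently large $Z$, there is an $X\in[Z,Z^5]$ such that
$$N_i(X)>X^{\sigma}.$$
If $i=0$, one can take $X\in[Z,Z^2]$. In particular,
$$\limsup_{X\to\infty}\frac{\log N_i(X)}{\log X}\ge\frac{1+\sqrt5}{4}.$$
\end{thm}

Theorem \ref{thm:main} follows from two inequalities, one for each parity.

\begin{thm}\label{thm:odd}
There is an absolute constant $C$ with the following property. Let $Y\ge C$, and let $R$ be a power of $2$ with $CN_1(2Y)\log Y\le R\le Y^2$. Then, for every $\ve>0$,
$$\sum_{1\le e<2R^2}N_1\left(\frac{12R^4Y}{e^2}\right)\gg_{\ve}R^2Y^{1-\ve}N_1(Y).$$
\end{thm}

\begin{thm}\label{thm:even}
Let $1/4<\lambda<1/2$ and $\ve>0$. For every sufficiently large $M$,
$$N_0(M^{1+2\lambda+\ve})+M^{1/2}N_0(M^{1+\ve})\ge M^{1+\lambda-\ve}.$$
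\end{thm}

Roughly speaking, exactly $T$ odd values up to $Y$ force about $YT^3$ odd values up to $YT^4$, and exactly $T$ even values up to $Y$ force about $Y^{1/2}T$ even values up to $T^2$. Both rules lead to the same number $\kappa$. We also obtain a statement which is valid for all large $X$.

\begin{cor}\label{cor:sum}
Let $0\le\sigma<\kappa$ and $i\in\{0,1\}$. For every sufficiently large $X$,
$$\sum_{\substack{1\le n\le X\\ p(n)\equiv i\ (\mathrm{mod}\ 2)}}\frac{1}{n^{\sigma}}\ge X^{(\kappa-\sigma)/6}.$$
The same holds with $sc(n)$ in place of $p(n)$.
\end{cor}

For comparison, (\ref{eqn:wang}) shows that these sums are unbounded only when $\sigma\le 3/4$. We do not prove the Parkin--Shanks conjecture. Nor do we prove $N_i(X)>X^{\kappa-\ve}$ for every large $X$: Theorem \ref{thm:main} has a larger exponent than (\ref{eqn:wang}), but it locates $X$ only within an interval.\\

The rest of the paper has three sections. Section \ref{sec:pre} derives the first family of identities, of which (\ref{eqn:chs}) modulo $2$ is the simplest case. Section \ref{sec:odd} constructs the second family from binary theta series and proves Theorem \ref{thm:odd}. Section \ref{sec:even} proves Theorem \ref{thm:even}, and then deduces Theorem \ref{thm:main} and Corollary \ref{cor:sum}.


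\section{Preliminaries}\label{sec:pre}

Unless stated otherwise, series lie in the field $\F_2((q))$. There $f(q)^L=f(q^L)$ whenever $L$ is a power of $2$. The {\it exponents} of a series are the integers $n$ for which the coefficient of $q^n$ is nonzero. The letter $s$ always denotes a positive odd integer. We write $\tau(n)$ for the number of divisors of $n$, and recall that $\tau(n)\ll_\ve n^{\ve}$.

\subsection{The partition series modulo $2$}

We define
$$F=\sum_{k=0}^{\infty}p(k)q^{24k-1}=\sum_{n\in\Z}a(n)q^n,\qquad
\delta=\sum_{s}q^{s^2},\qquad \Theta=\sum_{s}q^{3s^2}.$$
Thus $a(n)\in\F_2$ is equal to $1$ exactly when $n=24k-1$ with $k\ge0$ and $p(k)$ odd. Let $\Delta=q\prod_{n\ge1}(1-q^n)^{24}$ be the discriminant function.

\begin{lem}\label{lem:theta}
We have $\Theta=F^{-3}$ and $\Delta\equiv\delta\pmod 2$.
\end{lem}

\begin{proof}
Put $\psi(q)=\sum_{k\ge0}q^{k(k+1)/2}$. By (\ref{eqn:chs}) and $p(n)\equiv sc(n)\pmod2$, we have $P=P^4\psi$ modulo $2$, that is, $\psi=P^{-3}$. Hence
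$$\delta=q\psi(q^8)=qP(q)^{-24}=\Delta \qquad\text{and}\qquad \Theta=q^3\psi(q^{24})=\left(q^{-1}P(q^{24})\right)^{-3}=F^{-3}.$$
\end{proof}

\subsection{Polynomials in $F$ with given principal part}

For a positive integer $n$ coprime to $6$, we define
\begin{equation}\label{eqn:G}
G_n=\sum_{e\mid n}\sum_{k\in\Z}a\left(\frac{nk}{e}\right)q^{ek}
=q^{-n}+\sum_{m=1}^{\infty}\Bigg(\sum_{e\mid\gcd(m,n)}a\left(\frac{mn}{e^2}\right)\Bigg)q^m.
\end{equation}
All exponents of $G_n$ are odd, and $G_1=F$.

The next lemma is the classical fact that Hecke operators produce Faber polynomials (see \cite{AKN} for the $j$-function), applied to Weber's cube root of $j$ (see \cite[\S12]{Cox}). Faber polynomials also appear in Wang's work \cite{Wang}. We include a proof.

\begin{lem}\label{lem:hecke}
If $\gcd(n,6)=1$, then $G_n$ is a polynomial in $F$ without constant term.
\end{lem}

\begin{proof}
Let $\gamma(z)=E_4(z)/\eta(z)^8$, where $E_4$ is the normalized Eisenstein series of weight $4$ and $\eta$ is the Dedekind eta function. With $q=\exp(2\pi iz/3)$, we have
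$$\gamma=q^{-1}E_4\prod_{k\ge1}(1-q^{3k})^{-8}=\sum_{k\ge-1}c(k)q^k,\qquad c(k)\in\Z.$$
Since $E_4\equiv1\pmod 2$, this series reduces to $F$ modulo $2$.

The relations $\gamma(z+1)=\exp(-2\pi i/3)\gamma(z)$ and $\gamma(-1/z)=\gamma(z)$ show that the stabilizer $\Gamma$ of $\gamma$ in $SL_2(\Z)$ is normal of index $3$ and has only one cusp. The abelianization of $SL_2(\Z)$ is cyclic, so there is only one normal subgroup of index $3$. Hence $\Gamma$ is the inverse image of the quaternion subgroup $Q_8$ of $SL_2(\F_3)$. This subgroup contains $-I$ and is normal in $GL_2(\F_3)$.

The matrices
$$B=\begin{pmatrix}e&3b\\0&d\end{pmatrix},\qquad e,d\ge1,\quad ed=n,\quad 0\le b<d,$$
represent the orbits of $SL_2(\Z)$ acting on the left on integer matrices of determinant $n$. Each of them is congruent modulo $3$ to $\pm B_0$, where $B_0=\mathrm{diag}(1,n)$. If $g\in\Gamma$ and $Bg=g'B'$ with $g'\in SL_2(\Z)$ and $B'$ a representative, then $g'\equiv\pm B_0gB_0^{-1}\pmod 3$, so $g'\in\Gamma$. Therefore
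$$\sum_B\gamma(Bz)=\sum_{ed=n}d\sum_{k}c(dk)q^{ek}$$
is $\Gamma$-invariant and holomorphic on the upper half-plane. After we subtract a suitable element of $\Z[\gamma]$, it vanishes at the cusp, and hence vanishes identically. Reduction modulo $2$ gives $G_n\in\F_2[F]$.

Finally, the exponents of $F^k$ have the same parity as $k$. Since $G_n$ has only odd exponents, it involves only odd powers of $F$.
\end{proof}

\begin{lem}\label{lem:expand}
Suppose that $\Psi\in\F_2[F]$ has only odd exponents, and that its principal part is $q^{-n_1}+\cdots+q^{-n_r}$, where $n_1,\dots,n_r$ are positive integers coprime to $6$, not necessarily distinct. Then $\Psi=G_{n_1}+\cdots+G_{n_r}$.
\end{lem}

\begin{proof}
The difference is a polynomial in $F$ with only positive exponents. It must be zero, because a nonzero polynomial of degree $k$ in $F$ begins with $q^{-k}$.
\end{proof}

We now have our first family of identities. The case $L=4$, $u=1$ is $\Theta F^4=F$, which is (\ref{eqn:chs}) modulo $2$.

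\begin{prop}\label{prop:unary}
Let $L\ge4$ be a power of $2$, and let $u$ be a positive integer coprime to $6$. Then
$$\Theta\, G_u(q^L)=\sum_{3s^2<Lu}G_{Lu-3s^2}.$$
\end{prop}

\begin{proof}
By Lemmas \ref{lem:theta} and \ref{lem:hecke}, the left-hand side is $F^{-3}G_u^L\in\F_2[F]$. Its exponents are odd, and its principal part is the sum of $q^{-(Lu-3s^2)}$ over $3s^2<Lu$. Each $Lu-3s^2$ is coprime to $6$, so Lemma \ref{lem:expand} applies.
\end{proof}

\begin{example}
Let $L=4$ and $u=5$. Since $G_5=q^{-5}+q^{19}+q^{67}+\cdots$, we get
$$G_{17}=\Theta\,G_5(q^4)=q^{-17}+q^7+q^{55}+q^{79}+\cdots.$$
By (\ref{eqn:G}), the coefficients of $q^7,q^{31},q^{55},q^{79}$ in $G_{17}$ are the parities of $p(5)=7$, $p(22)=1002$, $p(39)=31185$, and $p(56)=526823$.
\end{example}


\section{Proof of Theorem \ref{thm:odd}}\label{sec:odd}

In this section $R\ge4$ is a power of $2$ and $L=2R^2$. We multiply $F(q^L)$ by $R$ different theta series. If $F$ is sparse, there is little cancellation in these products, so they have many nonzero coefficients. On the other hand, the products are sums of the series $G_n$ with $n<L$.

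\subsection{Binary theta series}

The ring $\mathcal O=\Z[\sqrt{-2}]$ is a principal ideal domain with units $\pm1$. Hence the set
$$\mathcal Z=\{x+y\sqrt{-2}~:~x\ge1\text{ odd},~y\in\Z\}$$
contains exactly one generator of each ideal of odd norm. We write $|z|^2=x^2+2y^2$.

The group $(\mathcal O/R\mathcal O)^\times/(\Z/R\Z)^\times$ has order $R$, and two elements $x+y\sqrt{-2}$ with $x$ odd have the same class exactly when their ratios $y/x$ agree modulo $R$. Squaring such an element raises the $2$-adic valuation of $y$ by one. It follows that the class of $\varpi=1+\sqrt{-2}$ generates the group, and that $\varpi^{R/2}$ has $y/x\equiv R/2\pmod R$.

For $z\in\mathcal Z$, let $\ind z\in\Z/R\Z$ be the index $j$ such that $z$ lies in the class of $\varpi^j$. We define
$$\theta_j=\sum_{z\in\mathcal Z,\ \ind z=j}q^{|z|^2}\in\Z[[q]].$$
These series were studied modulo $2$ by Nicolas and Serre \cite{NS}. We need a bound for their degree in $\delta$.

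\begin{lem}\label{lem:degree}
Modulo $2$, each $\theta_j$ is a polynomial in $\delta$ of degree at most $K=1+R^2/2$.
\end{lem}

\begin{proof}
Let $\mathsf T$ be the operator $\sum c(n)q^n\mapsto\sum\big(c(3n)+c(n/3)\big)q^n$, where $c(n/3)=0$ if $3\nmid n$. Let $V$ be the $\F_2$-span of $\delta,\delta^2,\dots,\delta^K$. The cusp forms of weight $12K$ on $SL_2(\Z)$ with integer coefficients have the $\Z$-basis $\Delta^kE_4^{3(K-k)}$, $1\le k\le K$, and are preserved by the Hecke operator $T_3$ (see \cite[Chapter VII]{Serre}). By Lemma \ref{lem:theta}, their reductions form $V$. Since $T_3\equiv\mathsf T\pmod2$, we have $\mathsf TV\subset V$.

An ideal of norm $3n$ is divisible by $\varpi$ or by $\bar\varpi$, and it is divisible by both exactly when it is divisible by $3=\varpi\bar\varpi$. Moreover, complex conjugation inverts classes. Hence, in $\Z[[q]]$,
\begin{equation}\label{eqn:rec}
\mathsf T\theta_j=\theta_{j-1}+\theta_{j+1}\qquad\text{and}\qquad\theta_{-j}=\theta_j.
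\end{equation}
The elements of $\mathcal Z$ of index $R/2$ are those for which $y$ is an odd multiple of $R/2$. Therefore $\theta_{R/2}=2\phi$, where
$$\phi=\sum_sq^{s^2}\cdot\sum_sq^{R^2s^2/2}\equiv\delta^K\pmod 2.$$
By (\ref{eqn:rec}), we have $\theta_{R/2-1}=\theta_{R/2+1}$ and $\mathsf T\phi=\theta_{R/2+1}$. Thus the reductions of $\theta_{R/2}$ and $\theta_{R/2+1}$ lie in $V$. The recurrence in (\ref{eqn:rec}) now gives the same for every $\theta_j$.
\end{proof}

This yields the second family of identities.

\begin{prop}\label{prop:binary}
For every $j\in\Z/R\Z$, we have in $\F_2((q))$
$$\Psi_j:=\theta_j(q^3)F(q^L)=\sum_{\substack{z\in\mathcal Z,\ \ind z=j\\ 3|z|^2<L}}G_{L-3|z|^2}.$$
\end{prop}

\begin{proof}
By Lemmas \ref{lem:theta} and \ref{lem:degree}, $\theta_j(q^3)$ is a polynomial in $F^{-1}$ of degree at most $3+3R^2/2\le L$. Hence $\Psi_j\in\F_2[F]$. Its exponents are odd. Since $F(q^L)=q^{-L}+q^{23L}+\cdots$, its principal part is the sum of $q^{-(L-3|z|^2)}$ over the indicated $z$. Each $L-3|z|^2$ is coprime to $6$, so Lemma \ref{lem:expand} applies.
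\end{proof}

\begin{example}
Let $R=4$, so that $L=32$. Then $\theta_1=q^3+q^{11}+q^{19}+2q^{27}+q^{43}+\cdots$, and
$$G_{23}=\theta_1(q^3)F(q^{32})=q^{-23}+q+q^{25}+q^{97}+\cdots.$$
The coefficients of $q,q^{25},q^{49},q^{73},q^{97}$ are the parities of $p(1)=1$, $p(24)=1575$, $p(47)=124754$, $p(70)=4087968$, and $p(93)=82010177$.
\end{example}

\subsection{Nonzero coefficients of the series $\Psi_j$}

The following lemma controls the cancellation in $\Psi_j$, on average over $j$.

\begin{lem}\label{lem:pairs}
Let $Q\ge2$, and let $h$ be a multiple of $R$, possibly zero. The number of pairs of distinct elements $z,z'\in\mathcal Z$ with
$$|z|^2\le Q,\qquad|z'|^2\le Q,\qquad\ind z=\ind z',\qquad|z'|^2-|z|^2=h$$
is $O\big((Q\log Q)/R\big)$, with an absolute implied constant.
\end{lem}

\begin{proof}
Write $z=x+y\sqrt{-2}$ and $z'=x'+y'\sqrt{-2}$. There is an integer $t$ with $y\equiv tx$ and $y'\equiv tx'\pmod R$. Hence
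$$(x'^2-x^2)(1+2t^2)\equiv h\equiv0\pmod R.$$
Since $x$ and $x'$ are odd, there is a sign $\rho=\pm1$ with $x'\equiv\rho x\pmod{R/2}$, and then also $y'\equiv\rho y\pmod{R/2}$. We define integer vectors $w$ and $v$ by
$$(x'-\rho x,\,y'-\rho y)=\frac R2(w_1,w_2),\qquad(x'+\rho x,\,y'+\rho y)=(v_1,v_2).$$
The triple $(\rho,w,v)$ determines $(z,z')$. We have $w\ne0$, because $z'\ne z$ and $x,x'>0$. Moreover,
\begin{equation}\label{eqn:line}
w_1v_1+2w_2v_2=\frac{2h}{R}.
\end{equation}

Let $\|\cdot\|$ be the maximum norm and put $W=8\sqrt Q/R\le2\sqrt Q$. Write $(w_1,2w_2)=g\,b$, where $g\ge1$ and $b=(b_1,b_2)$ is a primitive integer vector. Then $g\|b\|\le W$ and $\|v\|\le2\sqrt Q$. For fixed $w$, any two solutions $v$ of (\ref{eqn:line}) differ by an integer multiple of $(b_2,-b_1)$. Thus the number of possible $v$ is at most
$$1+\frac{4\sqrt Q}{\|b\|}\le\frac{6\sqrt Q}{\|b\|}.$$
There are $8k$ integer vectors of norm $k\ge1$. Therefore the number of pairs is at most
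$$2\sum_{1\le g\le W}\ \sum_{1\le k\le W/g}8k\cdot\frac{6\sqrt Q}{k}\ll\frac{Q\log Q}{R}.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
We take $C\ge4$, so that $R\ge4$. Let $E$ be the number of pairs $(j,m)$ with $j\in\Z/R\Z$ and $1\le m<48LY$ such that $m$ is an exponent of $\Psi_j$. We estimate $E$ in two ways.

First, we use the product defining $\Psi_j$. By a {\it term} we mean a pair $(z,k)$ with $z\in\mathcal Z$, $k\ge0$, and $p(k)$ odd. Its {\it position} is
$$\big(\ind z,\ 3|z|^2+L(24k-1)\big).$$
The coefficient of $q^m$ in $\Psi_j$ is the parity of the number of terms in position $(j,m)$. Let $\mathcal S$ be the set of terms with $L\le|z|^2\le8LY$ and $k\le Y$. Then
$$|\mathcal S|\gg LY\,N_1(Y),$$
and the position $(j,m)$ of each element of $\mathcal S$ satisfies $2L\le m\le48LY-L$.

Suppose that $(z,k)\in\mathcal S$ shares its position with a different term $(z',k')$. Then $k'\le2Y$, $|z'|^2\le16LY$, $\ind z=\ind z'$, and
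$$|z'|^2-|z|^2=8L(k-k').$$
In particular $z\ne z'$. We apply Lemma \ref{lem:pairs} with $Q=16LY$ to each choice of $(k,k')$. Since $R\le Y^2$, we have $\log Q\ll\log Y$. Thus the number of elements of $\mathcal S$ which share their position is
$$\ll N_1(Y)N_1(2Y)\frac{LY\log Y}{R}\le\frac{LY\,N_1(Y)}{C}.$$
If $C$ is large enough, at least half of the elements of $\mathcal S$ are alone in their positions. Hence
\begin{equation}\label{eqn:lower}
E\gg LY\,N_1(Y).
\end{equation}

Next, we use the right-hand side of Proposition \ref{prop:binary}. If $(j,m)$ is counted by $E$, then by (\ref{eqn:G}) there are $z\in\mathcal Z$ and positive integers $n,e,k$ with
$$\ind z=j,\qquad n=L-3|z|^2,\qquad e\mid\gcd(m,n),\qquad\frac{mn}{e^2}=24k-1,\qquad p(k)\text{ odd}.$$
Here $e<L$ and $24k-1<48L^2Y/e^2$, so $k\le3L^2Y/e^2$. Given $e$ and $k$, there are at most $\tau(24k-1)$ choices for $(m,n)$. Given $n$, there are at most $\tau((L-n)/3)$ choices for $z$, since $\mathcal O$ has at most $\tau(r)$ ideals of norm $r$. Finally, $z$ determines $j$. All these integers are bounded by a fixed power of $Y$, and so
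\begin{equation}\label{eqn:upper}
E\ll_\ve Y^{\ve}\sum_{1\le e<L}N_1\left(\frac{3L^2Y}{e^2}\right).
\end{equation}
The theorem follows from (\ref{eqn:lower}), (\ref{eqn:upper}), and $L=2R^2$.
\end{proof}


\section{Even values of $p(n)$ and the main theorem}\label{sec:even}

For even values we use Proposition \ref{prop:unary}. If every partition number occurring in a congruence is odd, then the numbers of summands on its two sides have the same parity. We show that this cannot happen too often.

\subsection{Relations between partition numbers at two scales}

Let $L\ge16$ be a power of $4$, so that $L\equiv16\pmod{24}$. Let $u$ and $m$ be primes with
\begin{equation}\label{eqn:primes}
u\equiv1\pmod{24},\qquad m\equiv11\pmod{24},\qquad m>Lu.
\end{equation}
We define
\begin{eqnarray*}
\mathcal A_L(u)&=&\{Lu-3s^2~:~3s^2<Lu\},\\
\mathcal B_L(m)&=&\{\mu\ge1~:~\mu\equiv-1\ (\mathrm{mod}\ 24)\text{ and }m=3s^2+L\mu\text{ for some }s\}.
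\end{eqnarray*}
The elements of $\mathcal A_L(u)$ are congruent to $13$ modulo $24$. Hence $mn\equiv u\mu\equiv-1\pmod{24}$ for $n\in\mathcal A_L(u)$ and $\mu\in\mathcal B_L(m)$.

\begin{prop}\label{prop:relation}
Assume (\ref{eqn:primes}), and suppose that $m$ is not of the form $3s^2+Luk$ with an integer $k\ge-1$. Then
$$\sum_{n\in\mathcal A_L(u)}p\left(\frac{mn+1}{24}\right)\equiv\sum_{\mu\in\mathcal B_L(m)}p\left(\frac{u\mu+1}{24}\right)\pmod2.$$
\end{prop}

\begin{proof}
We compare the coefficients of $q^m$ in Proposition \ref{prop:unary}. Every $n\in\mathcal A_L(u)$ is less than the prime $m$, so the coefficient of $q^m$ in $G_n$ is $a(mn)$. Since $u$ is prime,
$$G_u(q^L)=\sum_{\mu\ge1}a(u\mu)q^{L\mu}+\sum_{k\ge-1}a(k)q^{Luk}.$$
After multiplication by $\Theta$, the second sum contributes nothing to the coefficient of $q^m$, by our assumption. The first sum contributes $\sum_{\mu\in\mathcal B_L(m)}a(u\mu)$.
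\end{proof}

The next lemma says that the parities of $|\mathcal A_L(u)|$, for several consecutive $L$, vary with $u$. We use the same definition of $\mathcal A_L(u)$ for all positive integers $u$.

\begin{lem}\label{lem:digits}
Let $L_0\ge16$ be a power of $4$ and let $J\ge1$. Put $L_j=4^jL_0$ and $U=4^JL_0$. For any $b_0,\dots,b_{J-1}\in\{0,1\}$, the number of integers $u\in(U,2U]$ with $3\nmid u$ and
$$|\mathcal A_{L_j}(u)|\equiv b_j\pmod2\qquad\text{for}\quad0\le j<J$$
is $O(U/2^J)$.
\end{lem}

\begin{proof}
The number $\xi=\sqrt{L_0u/3}$ is irrational, and $|\mathcal A_{L_j}(u)|$ is the number of odd positive integers less than $2^j\xi$. Thus
$$|\mathcal A_{L_j}(u)|=\lfloor2^j\xi\rfloor-\lfloor2^{j-1}\xi\rfloor.$$
Once the parity of $\lfloor\xi/2\rfloor$ is chosen, the numbers $b_j$ determine the parities of $\lfloor2^j\xi\rfloor$ for $-1\le j<J$. These parities are the last $J+1$ binary digits of
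$$\lfloor2^{J-1}\xi\rfloor=\left\lfloor\sqrt{Uu/12}\right\rfloor.$$
Hence this integer, which is at most $U$, lies in one of two residue classes modulo $2^{J+1}$. On $[U,2U]$, the function $u\mapsto\sqrt{Uu/12}$ has derivative greater than $1/10$, so each value of its integer part comes from at most $10$ integers $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
Suppose that, for arbitrarily large $M$,
\begin{equation}\label{eqn:assume}
N_0(M^{1+2\lambda+\ve})+M^{1/2}N_0(M^{1+\ve})<M^{1+\lambda-\ve}.
\end{equation}
Let $J$ be the least integer with $2^J\ge(\log M)^2$, and let $L_0$ be the power of $4$ in $[M^\lambda,4M^\lambda)$. Define $L_j$ and $U$ as in Lemma \ref{lem:digits}. Then $U$ and the $L_j$ with $0\le j<J$ are all of size $M^{\lambda+o(1)}$.

Let $\mathcal M$ be the set of primes $m\equiv11\pmod{24}$ in $(M,2M]$, and let $\mathcal U$ be the set of primes $u\equiv1\pmod{24}$ in $(U,2U]$. By the prime number theorem for arithmetic progressions,
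$$|\mathcal M|\gg\frac{M}{\log M}\qquad\text{and}\qquad|\mathcal U|\gg\frac{U}{\log M}.$$
Since $\lambda<1/2$, we have $2U^2<M$ for large $M$. Thus (\ref{eqn:primes}) holds for all $(m,u)\in\mathcal M\times\mathcal U$ and all $L=L_j$ with $0\le j<J$. We fix such an $L$ and count three kinds of {\it exceptional} pairs $(m,u)$.

\begin{enumerate}
\item[]\textbf{Case 1)} There is an $n\in\mathcal A_L(u)$ such that $mn=24k-1$ with $p(k)$ even. Then $k\le4MU^2\le M^{1+2\lambda+\ve}$. The integer $k$ determines $m$, which is the largest prime factor of $24k-1$, and hence determines $n$. In the equation $Lu=n+3s^2$, the odd integer $s<\sqrt{LU}$ lies in one of at most four classes modulo $L$. So there are at most $4(1+\sqrt{U/L})=M^{o(1)}$ choices for $u$. The number of these pairs is at most $M^{o(1)}N_0(M^{1+2\lambda+\ve})$.

\item[]\textbf{Case 2)} There is a $\mu\in\mathcal B_L(m)$ such that $u\mu=24k-1$ with $p(k)$ even. Then $k\le4MU/L\le M^{1+\ve}$. Given $k$, there are $O(\log M)$ choices for the prime $u$, and $u$ determines $\mu$. There are then at most $\sqrt M$ choices for $m=3s^2+L\mu$. The number of these pairs is at most $M^{1/2+o(1)}N_0(M^{1+\ve})$.

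\item[]\textbf{Case 3)} We have $m=3s^2+Luk$ with $k\ge-1$. For each $u$, there are at most $\sqrt M$ choices for $s$ and $O(M/(LU))$ choices for $k$. The number of these pairs is $O(M^{3/2-\lambda})$.
\end{enumerate}

We have $|\mathcal M||\mathcal U|=M^{1+\lambda+o(1)}$ and $3/2-\lambda<1+\lambda$. By (\ref{eqn:assume}), the number of pairs which are exceptional for at least one of the $J$ values of $L$ is therefore $o(|\mathcal M||\mathcal U|)$. Hence we can fix $m\in\mathcal M$ such that, for at least half of the primes $u\in\mathcal U$, the pair $(m,u)$ is not exceptional for any $L_j$.

For these $u$, Proposition \ref{prop:relation} applies, and all partition numbers in it are odd. Thus
$$|\mathcal A_{L_j}(u)|\equiv|\mathcal B_{L_j}(m)|\pmod2\qquad\text{for}\quad0\le j<J.$$
The right-hand sides do not depend on $u$. Lemma \ref{lem:digits} now gives $|\mathcal U|\ll U/(\log M)^2$, which is a contradiction for large $M$.
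\end{proof}

\subsection{Counting odd and even values of $p(n)$}

It remains to combine each of the two inequalities with the equation $4\kappa^2-2\kappa-1=0$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $3/4<\sigma<\kappa$. We treat the two parities separately.

\begin{enumerate}
\item[]\textbf{Case 1)} Let $i=1$. Suppose that, for arbitrarily large $Z$,
\begin{equation}\label{eqn:sparse}
N_1(X)\le X^\sigma\qquad\text{for all}\quad X\in[Z,Z^5].
\end{equation}
Put $J=\lceil\sqrt{\log Z}\,\rceil$. The product of the ratios $N_1(2^{j+1}Z)/N_1(2^jZ)$ over $0\le j<J$ is at most $N_1(2^JZ)\le Z^2$. Hence there is a number $Y=2^jZ=Z^{1+o(1)}$ with
$$N_1(2Y)\le Z^{2/J}N_1(Y)=Z^{o(1)}N_1(Y).$$
Let $T=N_1(Y)$, so that $1\le T\le Z^{\sigma+o(1)}$. Let $R$ be the least power of $2$ with $R\ge CN_1(2Y)\log Y$. Then $T\le R\le TZ^{o(1)}\le Y^2$, so Theorem \ref{thm:odd} applies. For $1\le e<2R^2$, we have
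$$Z\le\frac{12R^4Y}{e^2}\le Z^{1+4\sigma+o(1)}\le Z^5.$$
By (\ref{eqn:sparse}) and the convergence of $\sum_{e\ge1} e^{-2\sigma}$, the sum in Theorem \ref{thm:odd} is $O((R^4Y)^\sigma)$. Therefore
$$T^3Z^{1-o(1)}\le T^{4\sigma}Z^{\sigma+o(1)}.$$
Since $4\sigma-3>0$, this gives
$$Z^{1-\sigma-o(1)}\le T^{4\sigma-3}\le Z^{\sigma(4\sigma-3)+o(1)}.$$
It follows that $4\sigma^2-2\sigma-1\ge0$, contrary to $3/4<\sigma<\kappa$.

\item[]\textbf{Case 2)} Let $i=0$. Suppose that $N_0(X)\le X^\sigma$ for all $X\in[Z,Z^2]$, for arbitrarily large $Z$. We apply Theorem \ref{thm:even} with $M=Z$, $\lambda=\kappa-1/2$, and a small $\ve>0$. Since $1+2\lambda=2\kappa<2$, we obtain
$$Z^{(2\kappa+\ve)\sigma}+Z^{1/2+(1+\ve)\sigma}\ge Z^{\kappa+1/2-\ve}.$$
But $2\kappa\sigma<2\kappa^2=\kappa+1/2$ and $1/2+\sigma<\kappa+1/2$. This is a contradiction when $\ve$ is small enough and $Z$ is large.
\end{enumerate}
\end{proof}

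\begin{proof}[Proof of Corollary \ref{cor:sum}]
Choose $\sigma'<\kappa$ with $(\sigma'-\sigma)/5>(\kappa-\sigma)/6$. By Theorem \ref{thm:main}, for every large $X$ there is a $Y\in[X^{1/5},X]$ with $N_i(Y)>Y^{\sigma'}$. The terms with $n\le Y$ contribute at least
$$(Y^{\sigma'}-1)Y^{-\sigma}\ge X^{(\sigma'-\sigma)/5}-1,$$
which exceeds $X^{(\kappa-\sigma)/6}$ for large $X$. The last assertion follows from $sc(n)\equiv p(n)\pmod2$.
\end{proof}


\end{document}
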